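\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathscr C}
\newcommand{\Cmax}{\mathscr C_{\max}}
\newcommand{\I}{\mathsf I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\op}{o_{\mathbb P}}
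\newcommand{\convp}{\stackrel{\mathbb P}{\longrightarrow}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\title{The giant in locally defined random graphs is local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad showed that the density of the largest component of a locally convergent random graph tends to the survival probability $\zeta$ of the limit precisely when one further, global, condition holds. We prove that this condition is automatic for every random graph whose law depends only on neighbourhoods of bounded radius, provided that the limit, on survival, is ergodic and has infinitely many ends. We assume no independence, expansion, degree bound or tree-likeness.

More generally, in any random graph with such a limit, the expected density of the giant is asymptotically at least $\zeta e^{-\I/\beta}$. Here $\I$ is the relative entropy per vertex with respect to the nearest locally defined law, and $\beta$ is an explicit $\ell^2$-dimension of the limit. Among limits of finite Bordenave--Caputo entropy, our two hypotheses on the limit are necessary, and the bound is attained whenever they hold. We also obtain exponential estimates, stability of the giant, and an $O(\log n)$ bound on typical distances.
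\end{abstract}

\section{Introduction}
\emph{Local convergence} \cite{AS,BS} describes a sparse graph through the neighbourhood of a uniform vertex. The \emph{giant component} problem asks for the density of its largest component. In the classical models, that density is the probability $\zeta$ that the local limit is infinite; see \cite{Hbook} for an overview. This cannot follow from local convergence alone, since a graph and two disjoint copies of it have the same local statistics.

Let $G_n$ be a random graph on $[n]=\{1,\dots,n\}$ that converges locally in probability. Write $\C(v)$ for the component of $v$, and $\Cmax=\C_{(1)},\C_{(2)},\dots$ for the components in decreasing order of size. Van der Hofstad \cite[Theorem 2.2 and Remark 2.3]{H} proved that
\begin{equation}\label{LLN}
|\Cmax|/n\convp\zeta,\qquad |\C_{(2)}|/n\convp0
\end{equation}
holds if and only if
\begin{equation}\label{Delta}
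\Delta:=\lim_{k\to\infty}\limsup_{n\to\infty}\frac1{n^2}\,
\E\,\#\big\{(u,v)\colon |\C(u)|,|\C(v)|\ge k,\ \C(u)\ne\C(v)\big\}
\end{equation}
vanishes. The condition $\Delta=0$ concerns long-range connectivity, and is usually checked model by model, through exploration or sprinkling.

In this paper we remove that condition for all models that are \emph{locally defined}, meaning that the probability of a graph depends only on the shapes of its balls of a fixed radius. The hypotheses that remain concern the local limit alone. This is the case $\I=0$ of the sharp inequality
\[
\Delta\le\zeta^2\big(1-e^{-\I/\beta}\big),
\]
in which $\I$ measures how far the law of $G_n$ is from being locally defined, and $\beta$ is computed from the limit. Thus counterexamples to \eqref{LLN} are exponentially rare among graphs with given local statistics. Earlier work, and the limits of our approach, are discussed in Section~\ref{sec:disc}.

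\section{Asymptotics and properties of the giant}
Section~\ref{sec:defs} defines $\I$ and $\beta$, and Section~\ref{sec:main} states the main results. In Section~\ref{sec:colour} we derive them from a counting bound, whose proof occupies Section~\ref{sec:count}. Section~\ref{sec:conseq} gives two consequences.

\paragraph{Notation.}
Graphs are simple and locally finite. Their vertices may carry marks from a fixed finite set, which isomorphisms must preserve. We write $B_r^G(v)$ for the rooted subgraph induced by the vertices within distance $r$ of $v$. We write $h(p)=\sum_ip_i\log(1/p_i)$ for entropy and $\KL$ for relative entropy. The index $n$ may run through any infinite set of integers.

\subsection{Local limits and local laws}\label{sec:defs}
For a finite graph $G$, let $U(G)$ be the law of the component of a uniform vertex, rooted at that vertex. We say that $G_n$ \emph{converges locally in probability} to a deterministic law $\mu$ of connected rooted graphs $(G,o)$ when $U(G_n)\convp\mu$ in the local weak topology. Put $\zeta=\mu(G\text{ is infinite})$. In a convergent sequence, a set $Z$ of $o(n)$ vertices has only $o(n)$ vertices within any fixed distance $s$. Indeed, their number is at most $M|Z|+\#\{v\colon|B_{2s}(v)|>M\}$ for every $M$.

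The limit is \emph{unimodular} \cite{AL}, that is, it satisfies the mass-transport principle
\[
\E_\mu\sum_vf(G,o,v)=\E_\mu\sum_vf(G,v,o)\qquad(f\ge0).
\]
In particular, what holds a.s.\ at the root holds a.s.\ at every vertex. An event or function is \emph{invariant} when it does not depend on the position of the root. We call $\mu$ \emph{ergodic on survival} when $\zeta>0$ and, given that $G$ is infinite, every invariant event has probability $0$ or $1$. The number of \emph{ends} of $G$ is the supremum of the number of infinite components left after deleting a finite set. It is a.s.\ $0,1,2$ or $\infty$ \cite[Section 6]{AL}.

\begin{definition}[Local laws and non-local information]
A law $Q$ on graphs with vertex set $[n]$ is \emph{$r$-local} when $Q(G)=Q(G')$ whenever $B_r^G(v)\simeq B_r^{G'}(v)$ for all $v\in[n]$. The \emph{non-local information} of random graphs $G_n$ with laws $P_n$ is
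\[
\I=\inf_{r\ge1}\ \limsup_{n\to\infty}\ \frac1n\inf_{Q\ r\text{-local}}\KL(P_n\|Q)\in[0,\infty].
\]
\end{definition}

The following laws are $r$-local for a fixed $r$, and so have $\I=0$:
\begin{itemize}
\item Erd\H os--R\'enyi graphs, and inhomogeneous random graphs with finitely many types, viewed as marks;
\item uniform graphs with prescribed degrees, joint degrees, numbers of triangles at each vertex, or entire $r$-balls;
\item exponential random graphs $Q(G)\propto e^{\Phi_n(G)}$, where $\Phi_n$ is any $[-\infty,\infty)$-valued function of the counts of connected subgraphs on at most $r+1$ vertices.
\end{itemize}
Conditioning such a law on any event of probability at least $e^{-\gamma n}$ gives $\I\le\gamma$. Independent edges with arbitrary probabilities at most $C/n$ give $\I<\infty$.

We next define $\beta$. A \emph{cut} of a connected graph $G$ is a partition $\{A,A^c\}$ of its vertices into two non-empty sides, such that the set $\partial A$ of edges between them is finite. Orient the edges arbitrarily and put $\nabla f(x,y)=f(y)-f(x)$. In $\ell^2(E(G))$, let $\Star$ be the closed span of the $\nabla\one_{\{v\}}$ over all vertices, and $\Cut$ the closed span of the $\nabla\one_A$ over all cuts. With $\Pi$ the orthogonal projection onto $\Cut\ominus\Star$, set
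\[
b(G,o)=\tfrac12\sum_{e\ni o}\|\Pi\delta_e\|^2,\qquad \beta=\E_\mu[b]\in[0,\infty].
\]
The next lemma is proved in Appendix~\ref{app}. A \emph{block} is a bridge or a maximal $2$-connected subgraph.

\begin{lemma}[Positivity and value of $\beta$]\label{lem:beta}
\textup{(a)} For an invariant event $\mathcal E$, we have $\E_\mu[b\one_{\mathcal E}]>0$ if and only if $\mu(\mathcal E,\ G\text{ has infinitely many ends})>0$.

\textup{(b)} If all blocks $B$ of $G$ are a.s.\ finite, then
\[
\beta=\E_\mu\Big[\Big(\sum_{B\ni o}\big(1-|V(B)|^{-1}\big)-1\Big)\one_{\{G\text{ infinite}\}}\Big].
\]
In particular, $\beta=\E_\mu[(\tfrac12\deg(o)-1)\one_{\{G\text{ infinite}\}}]$ for trees.
\end{lemma}

\subsection{Asymptotics of the giant}\label{sec:main}
\begin{theorem}[The giant is local up to non-local information]\label{thm:main}
Let $G_n$ converge locally in probability to $\mu$. Assume that $\mu$ is ergodic on survival and that $\beta>0$, i.e., that the limit has infinitely many ends on survival. If $\I<\infty$, then every subsequential limit in distribution $x=(x_i)_{i\ge1}$ of $(|\C_{(i)}|/(\zeta n))_{i\ge1}$, in the product topology, satisfies
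\begin{equation}\label{main-ent}
\sum_ix_i=1\quad\text{a.s.},\qquad \E[h(x)]\le\I/\beta.
\end{equation}
Consequently,
\begin{equation}\label{main-bds}
\liminf_{n\to\infty}\frac{\E|\Cmax|}{n}\ge\zeta e^{-\I/\beta},\qquad
\Delta\le\zeta^2\big(1-e^{-\I/\beta}\big).
\end{equation}
In particular, \eqref{LLN} holds when $\I=0$, and also when $\I<\infty=\beta$. All conclusions remain true, with the same $\I$, for the components of $G_n-Z_n$, where $Z_n$ is an arbitrary random set of $\op(n)$ vertices.
\end{theorem}

Supercritical unimodular Galton--Watson trees are standard examples of such limits \cite{AL,LPP}. Once $\Delta=0$, the local limits of the giant and of its complement are given by \cite[Theorem 2.5]{H}. Section~\ref{sec:sharp} shows that \eqref{main-ent} and \eqref{main-bds} are sharp.

Without ergodicity there can be several giants, and we describe them as follows:

\begin{theorem}[Limits that are not ergodic]\label{thm:nonerg}
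Let $G_n$ converge locally in probability to $\mu$, where $\mu$-a.s.\ the graph is finite or has infinitely many ends. Assume $\I<\infty$, and let $(y_i)_{i\ge1}$ be a subsequential limit in distribution of $(|\C_{(i)}|/n)_{i\ge1}$.
\begin{itemize}
\item[\rm(a)] We have $\sum_iy_i=\zeta$ a.s. Hence $|\Cmax|/n\convp\zeta$ if and only if $|\C_{(2)}|/n\convp0$.
\item[\rm(b)] Up to a null set, the survival event is the union of at most countably many atoms $\mathcal E_j$ of the invariant $\sigma$-field.
\item[\rm(c)] If $\I=0$, then a.s.\ there are disjoint index sets $J_i$ with $y_i=\sum_{j\in J_i}\mu(\mathcal E_j)$ for all $i$.
\end{itemize}
\end{theorem}

Part (a) identifies a class of models in which a bound on the second largest component yields the law of large numbers, a question raised in \cite[Remark 2.8]{H}.

\subsection{Proofs through colourings}\label{sec:colour}
We encode a splitting of the graph by colouring its parts. A \emph{colouring of $\mu$} is a unimodular law $\nu$ of rooted graphs with vertex colours in $[q]$, such that all vertices have the same colour $c$ and forgetting it gives $\mu$. Put $p_i(G,o)=\nu(c=i\mid G,o)$. Mass transport under $\nu$, and then under $\mu$, gives
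\[
\E_\mu\sum_vp_i(G,o)f(G,o,v)=\E_\mu\sum_vp_i(G,o)f(G,v,o)=\E_\mu\sum_vp_i(G,v)f(G,o,v)
\]
for all $f\ge0$. Hence the vector $p$ has an invariant version. Define
\[
J(\nu)=\E_\mu[\,b\,h(p)\,].
\]

\begin{proposition}[Counting bound]\label{prop:count}
Let $\nu$ be a colouring of a unimodular law $\mu$, let $r\ge1$, and let $J'<J(\nu)$. There is an open neighbourhood $O$ of $\nu$ such that, for all large $n$ and every $r$-local law $Q$,
\[
Q\big(\text{there is }c\colon[n]\to[q]\text{ with }U(G,c)\in O\big)\le e^{-J'n}.
\]
\end{proposition}

In the next two lemmas, $G_n$ converges locally in probability to an arbitrary $\mu$.

\begin{lemma}[Entropy inequality]\label{lem:ent}
Let $c_n\colon[n]\to[q]$ be coupled arbitrarily with $G_n$. Assume that only $\op(n)$ vertices are endpoints of bichromatic edges. Then $U(G_n,c_n)$ is tight. Every subsequential limit in distribution $\bnu$ is a.s.\ a colouring of $\mu$, and $\E[J(\bnu)]\le\I$.
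\end{lemma}

\begin{proof}
Tightness holds because there are finitely many colours. The limit is unimodular and has no bichromatic edge at the root, so it has none at all.

Fix $r,M\ge1$, $\eps>0$, and $r$-local laws $Q_n$. For $1\le j\le M$, cover $\{\nu\colon J(\nu)>j\eps\}$ by the neighbourhoods from Proposition~\ref{prop:count} with $J'=j\eps$. By separability, some finite union $O_j$ of them satisfies $\prob(\bnu\in O_j)\ge\prob(J(\bnu)>j\eps)-1/M$. Let $\cA_j$ be the set of graphs admitting a colouring with $U(G,c)\in O_j$, and put $\phi=\eps\sum_j\one_{\cA_j}$. Then
\[
\E_{Q_n}[e^{n\phi}]\le1+\sum_{j=1}^Me^{j\eps n}Q_n(\cA_j)=O(1).
\]
The variational formula for relative entropy gives $\KL(P_n\|Q_n)\ge n\E[\phi(G_n)]-O(1)$. Since the $O_j$ are open, we obtain
\[
\I\ge\eps\sum_{j=1}^M\prob(J(\bnu)>j\eps)-\eps.
\]
Let $M\to\infty$, and then $\eps\downarrow0$.
\end{proof}

\begin{lemma}[No shattering]\label{lem:shatter}
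Assume $\I<\infty$. Let a random set $W_n\subseteq[n]$ be partitioned into parts of maximal size $\op(n)$, such that only $\op(n)$ vertices are endpoints of edges leaving a part. Then every subsequential limit $\bnu$ of $U(G_n,\one_{W_n})$ a.s.\ satisfies
\[
\bnu(o\in W,\ G\text{ has infinitely many ends})=0.
\]
\end{lemma}

\begin{proof}
Put $w=\bnu(o\in W\mid G,o)$, which is invariant. Give the parts independent uniform colours in $[q]$, and give $W_n^c$ colour $q+1$. The number of vertices with a given colour and a given uncoloured ball has conditional variance $\op(n^2)$. The limit of the refined colouring therefore has $p_1=\dots=p_q=w/q$, and $h(p)\ge w\log q$. By Lemma~\ref{lem:ent}, $\E\,\E_\mu[bw]\le\I/\log q$ for every $q\ge2$. Thus $\E_\mu[bw]=0$ a.s., and Lemma~\ref{lem:beta}(a) applies to the event $\{w>0\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:nonerg}]
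We work with the components of $G_n-Z_n$ throughout. We pass to further subsequences when joint convergence is needed.

For fixed $k$ and $s$, the sum $\sum_{i\le k}|\C_{(i)}|$ is at most $ks$ plus the number of vertices in components of $G_n$ of size at least $s$. Hence $\sum_iy_i\le\zeta$. Choose $k_n\to\infty$ so slowly that $n^{-1}\sum_{i\le k_n}|\C_{(i)}|$ converges jointly to $\sum_iy_i$. Let $W_n$ be the complement of these $k_n$ components, partitioned into the remaining components and the singletons of $Z_n$. Lemma~\ref{lem:shatter} gives $\sum_iy_i=\bnu(o\notin W)\ge\zeta$. This proves (a).

For (b), suppose that the non-atomic part $\mathcal E$ of the survival event has positive mass. Split it into $m$ invariant sets of equal mass. Approximate the partition formed by these sets and $\mathcal E^c$ by one that depends only on $B_s(o)$. The probability that the root or one of its neighbours is misclassified can be made to tend to $0$ as $s\to\infty$. Apply this classification to $G_n$, with $s=s(m)$ large and $m\to\infty$ slowly. We obtain sets $W_n$ as in Lemma~\ref{lem:shatter}, with $\{o\in W\}=\mathcal E$ in the limit. This is a contradiction.

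Now fix $k$. Give $\C_{(i)}$ colour $i$ for $i\le k$, and all other vertices colour $k+1$. Every bichromatic edge meets $Z_n$, so Lemma~\ref{lem:ent} applies. In the limit, the colours $i\le k$ give no mass to finite graphs, and $p$ equals a constant vector $p^{(j)}$ on each atom $\mathcal E_j$. With $\beta_j=\E_\mu[b\one_{\mathcal E_j}]>0$, we get
\begin{equation}\label{atoms}
y_i=\sum_j\mu(\mathcal E_j)p_i^{(j)}\quad(i\le k),\qquad \E\sum_j\beta_jh(p^{(j)})\le\I.
\end{equation}
If $\I=0$, each $p^{(j)}$ is a point mass. This gives (c) for $i\le k$, and a diagonal argument gives it for all $i$.

In Theorem~\ref{thm:main} there is one atom. Then \eqref{atoms} gives $\E\sum_{i\le k}x_i\log(1/x_i)\le\I/\beta$, and \eqref{main-ent} follows. Jensen's inequality yields
\[
\E[x_1]\ge\E\sum_ix_i^2\ge\E[e^{-h(x)}]\ge e^{-\I/\beta}.
\]
This proves the first bound in \eqref{main-bds}. The number of pairs in \eqref{Delta} equals $(\sum_i|\C_{(i)}|)^2-\sum_i|\C_{(i)}|^2$, where both sums run over components of size at least $k$. Local convergence and Fatou's lemma now give the second bound.
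\end{proof}

\subsection{Exponential estimates and the small-world property}\label{sec:conseq}
In this section, $\mu$ is ergodic on survival and $\beta>0$.

\begin{corollary}[Counterexamples are exponentially rare]
Let $r\ge1$, $y\in(0,1)$ and $0<\beta'<\beta$. There is a neighbourhood $O$ of $\mu$ such that, for all large $n$ and every $r$-local law $Q$,
\[
Q\big(U(G)\in O,\ |\Cmax|\le y\zeta n\big)\le y^{\beta'n}.
\]
\end{corollary}

\begin{proof}
Otherwise the bound fails along a subsequence, for neighbourhoods shrinking to $\mu$. Conditioning on the displayed event gives random graphs with limit $\mu$ and $\I\le\beta'\log(1/y)$. Then \eqref{main-bds} gives $y\ge y^{\beta'/\beta}$, which is false.
\end{proof}

\begin{corollary}[Small-world property]\label{cor:sw}
Let $G_n$ converge locally in probability to $\mu$, with $\I=0$. Let $o_1,o_2$ be independent uniform vertices. Conditionally on their being connected, $\dist_{G_n}(o_1,o_2)/\log n$ is tight.
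\end{corollary}

\begin{proof}
We use ball growing \cite{Aw}. Let $K_n\to\infty$ be arbitrary, and define $\eta_n\to0$ by $K_n=2/\log(1+\eta_n)$. Pick a vertex, and take the least $s$ for which its balls satisfy $|B_{s+1}|\le(1+\eta_n)|B_s|$. Then $2s\le K_n\log n$. Put $B_{s+1}\setminus B_s$ into $Z_n$, remove $B_{s+1}$, and repeat in the remaining graph.

At the end $|Z_n|\le\eta_nn$, and every component of $G_n-Z_n$ has diameter at most $K_n\log n$. By Theorem~\ref{thm:main}, one of them has $\zeta n+\op(n)$ vertices. So both $\prob(\dist_{G_n}(o_1,o_2)\le K_n\log n)$ and $\prob(\dist_{G_n}(o_1,o_2)<\infty)$ tend to $\zeta^2$.
\end{proof}

\section{Proof of the counting bound}\label{sec:count}
To prove Proposition~\ref{prop:count}, we open the graph along many cuts and glue it back in a different way, without changing any $r$-ball. A gluing that respects the colours costs $h(p)$ per cut, while the choice of a colouring gains $h(p)$ per finite piece. The difference can be made arbitrarily close to $J(\nu)$. Section~\ref{sec:systems} introduces the cuts, Section~\ref{sec:switch} the gluing, and Section~\ref{sec:completion} the count.

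\subsection{Cut systems and expansions}\label{sec:systems}
A \emph{local cut} of a graph is a finite non-empty set of edges with an orientation of each edge, taken up to simultaneous reversal. A \emph{system} is a set of local cuts together with, for each edge, a linear order along that edge of the local cuts containing it. It is \emph{$(K,K')$-bounded} if, for every endpoint $v$ of an edge of one of its local cuts, that local cut lies in $B_K(v)$ and $|B_K(v)|\le K'$.

The \emph{expansion} $\widehat G$ of a graph with a bounded system is built as follows. Replace an edge $xy$ lying in $j$ local cuts by a path
\[
x,\ u_1,\ u_1',\ \dots,\ u_j,\ u_j',\ y.
\]
Call $u_iu_i'$ a \emph{link} of the $i$th local cut along this edge. For each local cut, the tails of its links form one \emph{port} and the heads form another. Add edges to make each port a clique. The two ports and their links form a \emph{bundle}. We mark the new vertices, the links and the port edges as such, so that $\widehat G$ determines the graph and its system. The \emph{pieces} are the components of $\widehat G$ after deleting all links.

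Two cuts $\{A,A^c\}$ and $\{B,B^c\}$ are \emph{nested} when one of the four \emph{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ is empty. Otherwise they \emph{cross}. Pairwise nested cuts form a system: orient $\partial A$ from $A$ to $A^c$, and order the cuts through $xy$ by inclusion of their sides containing $x$.

In such a system, \emph{each cut $\{A,A^c\}$ extends to a cut $\{\widehat A,\widehat A^c\}$ of $\widehat G$ whose edges are exactly its links.} To see this, let the side change along each subdivided edge only at the link of $A$. For any other cut we may name the sides so that $B\subset A$. Along an edge leaving $B$, the link of $B$ precedes that of $A$, if the latter exists. So both ports of $B$ lie in $\widehat A$, and no port edge changes side.

Now give the vertices of $(G,o)\sim\mu$ independent uniform labels $\xi_v\in\{0,1\}^{\mathbb N}$. A \emph{cut system} $\cN$ is a measurable, isomorphism-equivariant choice of pairwise nested cuts, depending on $(G,\xi)$ but not on the root. We require it to be empty on finite graphs and $(K,K')$-bounded for some constants $K,K'$. Let $\cP$ be its family of finite pieces that contain a port.

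Let $\cX$ be any equivariant family of objects $x$, each attached to a finite non-empty vertex set $V_x$. Examples are vertices, edges, cuts, vertices of $\widehat G$ and finite pieces. For an equivariant weight $f\ge0$, put
\[
\dens(\cX;f)=\E\sum_{x\in\cX\colon o\in V_x}\frac{f(x)}{|V_x|}.
\]
By unimodularity, mass sent from one such family to another has the same density as the mass received. The following formula is proved in Appendix~\ref{app}.

\begin{proposition}[Cuts minus pieces]\label{prop:euler}
For every bounded invariant $\psi\ge0$,
\[
\E_\mu[b\psi]=\sup_{\cN}\big[\dens(\cN;\psi)-\dens(\cP;\psi)\big],
\]
where the supremum runs over cut systems.
\end{proposition}

\subsection{Switching two bundles}\label{sec:switch}
Let $\Gamma$ be a finite marked graph with a distinguished family of vertex-disjoint bundles. Each bundle $S$ in the family has an ordered tail port $S^-$ and an ordered head port $S^+$, whose $j$th vertices are linked. We write $\Gamma-S$ for the graph without these links.

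Fix $R\ge1$ and put $L=3R+2$. Call $S$ \emph{separated} when $\dist_{\Gamma-S}(S^-,S^+)>L$. The \emph{shape} of $S^\pm$ is the isomorphism class of the ball of radius $R$ around this ordered port in $\Gamma-S$. The \emph{type} of $S$ is the pair of shapes of $S^-$ and $S^+$.

\begin{lemma}[Switching preserves neighbourhoods]\label{lem:switch}
Suppose that all bundles in the family are separated. Let $S,T$ have the same type and be at distance greater than $L+1$. Form $\Gamma'$ by linking $S^-$ to $T^+$ and $T^-$ to $S^+$ instead. Then all bundles in the new family are separated, every port keeps its shape, and $B_R^{\Gamma'}(w)\simeq B_R^\Gamma(w)$ for every vertex $w$.
\end{lemma}

\begin{proof}
In $Y=\Gamma-S-T$, the four ports $S^\pm,T^\pm$ are at mutual distance greater than $L$. Hence the two new bundles are separated.

Let $X$ be another bundle, and suppose that a shortest path from $X^-$ to $X^+$ in $\Gamma'-X$ has length at most $L$. It must use a new link. It cannot use two. Indeed, between consecutive new links it would return to the same port, so it would cross one bundle and cross back, and a port edge would shorten it. Removing the single new link leaves two paths in $Y$, of total length at most $L-1$, that join $X$ to $S$ and to $T$. Crossing $X$ takes at most two steps. So $\dist_\Gamma(S,T)\le L+1$, a contradiction.

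The four ports keep their shapes, since these are computed in $Y$. Let $W$ be a vertex, or a port of another bundle $X$. If its $Y$-distance to all four ports exceeds $R$, its ball is unchanged. Otherwise, by symmetry, assume $\dist_Y(W,S^-)\le R$. All paths of length at most $R$ from $W$ then stay in
\[
B^Y_{2R+1}(S^-)\cup B_R^Y(S^+)\quad\text{in }\Gamma,\qquad
B^Y_{2R+1}(S^-)\cup B_R^Y(T^+)\quad\text{in }\Gamma'.
\]
By the choice of $L$, in each union the two balls are disjoint and are joined only by the links at $S^-$. Take the identity on the first ball, and an isomorphism of shapes on the second. This is an isomorphism of the induced subgraphs. It fixes $W$, and also $X$ when $W$ is a port of $X$. The claim follows.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop:count}}\label{sec:completion}
Arguing by contradiction with shrinking neighbourhoods, it suffices to prove the following. Let $Q_n$ be $r$-local laws. Let $\cA_n$ be sets of graphs $G$ on $[n]$, with colourings $c_G$, such that $U(G,c_G)\to\nu$ uniformly over $G\in\cA_n$. Then
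\begin{equation}\label{goal}
\limsup_{n\to\infty}\frac1n\log Q_n(\cA_n)\le-J(\nu).
\end{equation}
Put $\psi=h(p)$ and fix a $(K,K')$-bounded cut system $\cN$. In the limit, labels are independent of the colour given the graph. Below, $C_0$ is a large constant depending only on $K,K'$, and all estimates are uniform over $\cA_n$.

\paragraph{Transferring the cuts to finite graphs.}
Give $[n]$ independent uniform labels. By Chebyshev's inequality, $(G,c_G,\xi)$ converges locally in probability to the labelled version of $\nu$. By Fubini's theorem, we may fix one labelling of $[n]$ for each $n$, and discard at most half of the $Q_n$-mass of $\cA_n$, so that the labelled graphs converge uniformly. The labels stay fixed from now on.

For a system, let $\sigma(v)$ list the local cuts with an edge at $v$, together with their orders along the edges at $v$. These data determine the system. Given the graph, $\sigma(v)$ has at most $C_0$ possible values. By martingale convergence, there are rules $f_\rho$, reading only $B_\rho(v)$ and the first $\rho$ digits of its labels, such that in the limit a.s.\ $f_\rho(v)=\sigma(v)$ for each $v$ and all large $\rho$.

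Apply $f_{\rho_n}$ at all vertices of $G\in\cA_n$. Keep a proposed local cut if it obeys the $(K,K')$ bound, is proposed by all endpoints of its edges, and the two endpoints of each of its edges propose the same order. This defines a bounded system on $G$. If $\rho_n\to\infty$ slowly enough, then $(G,c_G,\xi)$ with this system converges locally to the labelled version of $\nu$ with the system $\cN$.

Colour each new vertex of $\widehat G$ like one endpoint of its edge. Let $Z$ be the set of endpoints of bichromatic edges of $\widehat G$. The limit is monochromatic, so $|Z|=o(n)$. Delete all links and all edges at $Z$, and call the resulting components that contain a new vertex \emph{cells}. Each cell is monochromatic.

\paragraph{Choice of parameters.}
Fix $\eps>0$. For an original vertex $v$, define the probability vector
\[
\pi_v=(1-\eta)\,\nu\big(c=\cdot\mid B_\rho(o)\simeq B_\rho(v)\big)+\eta/q,
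\]
with the conditional law taken uniform on null events. For a new vertex $w$, let $\pi_w$ be the average of the vectors at the two endpoints of its edge. In the limit graph, $\pi_w\to(1-\eta)p+\eta/q$ a.s.\ as $\rho\to\infty$. Take $\eta>0$ small and then $\rho\ge r+K$ large, so that in the limit
\begin{itemize}
\item[(i)] $\prob(f_\rho(o)\ne\sigma(o))<\eps$;
\item[(ii)] the cuts for which two endpoints of their edges share the first $\rho$ digits of their labels have density less than $\eps$;
\item[(iii)] $\dens\big(\cP;\,P\mapsto|P|^{-1}\sum_{w\in P}\log(1/\pi_w(c))\big)\le\dens(\cP;\psi)+\eps$.
\end{itemize}
For (iii), use bounded convergence and $\sum_ip_i\log\frac1{(1-\eta)p_i+\eta/q}\le\psi-\log(1-\eta)$.

Regard the first $\rho$ digits of the labels as marks of $\widehat G$. Colours are not marks. The subdivided edges and the local cuts have bounded size, so we can take $R$ so large that:
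\begin{itemize}
\item the $R$-ball of a vertex $w$ of $\widehat G$ determines $\pi_w$ and, for an original vertex, its labelled ball $B_\rho^G(w)$ together with $\sigma(w)$;
\item the type of a bundle determines the marks at the endpoints of the edges of its local cut;
\item being the expansion of a simple graph with a $(K,K')$-bounded system can be checked on $R$-balls.
\end{itemize}
Finally, take $D$ so large that, in the limit, the bundles within distance $L+1$ of a vertex of degree greater than $D$ have density less than $\eps$.

Call a bundle of $\widehat G$ \emph{active} when it is separated, avoids $Z$, has only vertices of degree at most $D$ within distance $L+1$, and the endpoints of the edges of its local cut have distinct truncated labels. Every bundle in the limit is separated. So at most $3\eps n$ bundles are inactive when $n$ is large.

Order the edges of an active local cut lexicographically by the sorted pairs of truncated labels at their endpoints. Orient it so that its first edge starts at the smaller label. Active bundles then have types $t$ from a finite set independent of $n$, and each is monochromatic. Let $m_{t,i}$ count those of type $t$ and colour $i$, and put $m_t=\sum_im_{t,i}$.

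\paragraph{Two entropy estimates.}
By local convergence, $m_{t,i}/n$ tends to the density of the active bundles of type $t$ with weight $p_i$. Stirling's formula and the concavity of $h$ give
\begin{equation}\label{cuts}
\prod_t\frac{\prod_im_{t,i}!}{m_t!}\le
\exp\big(-n\dens(\cN;\psi)+2\eps n\log q+o(n)\big).
\end{equation}
The reciprocal of the size of a component is continuous in the local topology. Hence (iii) gives, for large $n$,
\begin{equation}\label{cells}
\sum_{\text{cells }P}\frac1{|P|}\sum_{w\in P}\log\frac1{\pi_w(c(P))}\le\Lambda:=n\big(\dens(\cP;\psi)+2\eps\big).
\end{equation}
Given the cells and the vectors $\pi_w$, \emph{at most $e^\Lambda$ colourings of the cells satisfy \eqref{cells}}. Indeed, give a colouring the weight $\prod_P\prod_{w\in P}\pi_w(c(P))^{1/|P|}$. By the arithmetic--geometric mean inequality these weights sum to at most $1$, while \eqref{cells} says that the weight is at least $e^{-\Lambda}$.

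\paragraph{Many gluings.}
We apply Lemma~\ref{lem:switch} repeatedly to the family of active bundles. Switching preserves degrees. After any number of switches, every vertex within distance $L+1$ of an active bundle still has degree at most $D$, because the part of a path after its last active link lies in $\widehat G$. Thus each active bundle always has at most $C$ others within distance $L+1$, with $C$ independent of $n$.

For each type $t$, list its tail ports. At step $j$, either do nothing, or switch the bundle at the $j$th tail with one at a later tail at distance greater than $L+1$. There are at least $\max\{1,m_t-j-C\}$ choices. Different sequences of choices give different matchings of tails to heads, since the $j$th tail keeps its head after step $j$. We obtain at least
\begin{equation}\label{forward}
n^{-O(1)}\prod_tm_t!
\end{equation}
type-preserving matchings $M'$.

For each of them, every vertex of the reglued graph has the same $R$-ball as in $\widehat G$. So the reglued graph is the expansion of a graph $G'$ on $[n]$ with a bounded system. This graph has the same $r$-balls as $G$, and therefore
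\[
Q_n(G')=Q_n(G).
\]
By (i), the system on $G$ agrees with $f_\rho$ at all but $\eps n$ vertices. The same then holds on $G'$. Since types are preserved, the reglued bundles are still ordered and oriented by the lexicographic rule.

\paragraph{Few ways back.}
Given $G'$, the pair $(G,M')$ is determined by the following data.
\begin{enumerate}
\item The system on $G'$. There are at most $C_0^{\eps n}\sum_{j\le\eps n}\binom nj$ choices, since only its disagreements with $f_\rho$ need to be listed. This determines the expansion $\widehat{G'}$.
\item The inactive bundles and the set $Z$. These are subsets of size at most $3\eps n$ of sets of size at most $C_0n$. We now know the cells, the vectors $\pi_w$, and the active ports with their types.
\item The colouring of the cells, which satisfies \eqref{cells}. There are at most $e^\Lambda$ choices.
\item The original matching of active tails to active heads. It preserves types and colours, so there are at most $\prod_{t,i}m_{t,i}!$ choices.
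\end{enumerate}
The first two steps contribute at most $e^{\delta(\eps)n}$ choices. Here $\delta(\eps)\to0$ as $\eps\downarrow0$, because $C_0$ does not depend on $\eps$.

Give each pair $(G,M')$ the weight $Q_n(G)/\prod_tm_t!$. By \eqref{forward}, the total weight is at least $n^{-O(1)}Q_n(\cA_n)$. Summing instead over $G'$, and using \eqref{cuts}, we obtain
\[
\frac1n\log Q_n(\cA_n)\le\dens(\cP;\psi)-\dens(\cN;\psi)+\delta(\eps)+2\eps(1+\log q)+o(1).
\]
Let $n\to\infty$ and then $\eps\downarrow0$. Optimising over $\cN$ with Proposition~\ref{prop:euler} proves \eqref{goal}.\qed

\section{Application to graphs with prescribed local statistics}\label{sec:sharp}
We now determine the giant of a typical graph with a given local limit, and use this to show that Theorem~\ref{thm:main} is sharp.

Let $\mu$ be a law of unmarked rooted graphs with mean degree $d\in(0,\infty)$. Let $\cG_{n,m}(\mu,\eps)$ be the set of graphs on $[n]$ with $m$ edges for which $U(G)$ is within L\'evy distance $\eps$ of $\mu$. Bordenave and Caputo \cite[Theorem 1.2]{BC} prove the following. If $m/n\to d/2$, then the upper and lower limits, as $n\to\infty$, of
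\[
\tfrac1n\big(\log|\cG_{n,m}(\mu,\eps)|-m\log n\big)
\]
converge as $\eps\downarrow0$ to a common value $\Sigma(\mu)\in[-\infty,\infty)$. This value does not depend on the sequence $m=m(n)$. It is finite only if $\mu$ is unimodular and supported on trees.

\begin{theorem}[Sharpness and necessity]\label{thm:sharp}
Let $\Sigma(\mu)>-\infty$, $\zeta>0$ and $m/n\to d/2$.
\begin{itemize}
\item[\rm(a)] Suppose that $\mu$ is ergodic on survival and $\beta>0$. If $\eps_n\to0$ slowly enough, then a uniform element of $\cG_{n,m}(\mu,\eps_n)$ satisfies \eqref{LLN}. Moreover, for every probability vector $a=(a_1,\dots,a_k)$ with $a_1\ge\dots\ge a_k>0$, there are random graphs with local limit $\mu$ such that
\[
|\C_{(i)}|/n\convp a_i\zeta\quad(i\le k),\qquad \I=\beta h(a).
\]
\item[\rm(b)] Otherwise, there are random graphs with local limit $\mu$ and $\I=0$ for which \eqref{LLN} fails.
\end{itemize}
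\end{theorem}

Part (a) gives equality in \eqref{main-ent}. For $a=(1/k,\dots,1/k)$, it gives equality in both bounds of \eqref{main-bds}.

\begin{proof}
We first bound $\I$ by counting. Suppose that $\eps_n\to0$, $m/n\to d/2$, and that $\cA_n\subseteq\cG_{n,m}(\mu,\eps_n)$ satisfies
\begin{equation}\label{size}
\log|\cA_n|\ge m\log n+(\Sigma(\mu)-\gamma)n+o(n).
\end{equation}
Then a uniform element of $\cA_n$ has $\I\le\gamma$. Indeed, the $\eps$-ball around $\mu$ contains a neighbourhood $O$ defined by the law of the $r$-ball, for some $r$. The uniform law on the graphs with $m$ edges and $U(G)\in O$ is $r$-local. Its support contains $\cA_n$ for large $n$, and is contained in $\cG_{n,m}(\mu,\eps)$. Now let $\eps\downarrow0$.

If $\eps_n\to0$ slowly enough, then $\mathcal F_n=\cG_{n,m}(\mu,\eps_n)$ satisfies \eqref{size} with $\gamma=0$. Theorem~\ref{thm:main} gives the first claim in (a). In that case, discard a fraction $o(1)$ of $\mathcal F_n$ so that $|\Cmax|/n\to\zeta$ uniformly on it.

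Partition $[n]$ into $k$ ordered parts of sizes $n_i=a_in+O(1)$, and place a graph from $\mathcal F_{n_i}$ on the $i$th part. With $m'$ the total number of edges, the logarithm of the number of ways to do this is at least
\[
m'\log n+n\Sigma(\mu)-n(d/2-1)h(a)+o(n).
\]
Put $\kappa=\E_\mu[1/|V(G)|]$. The $i$th part has $a_i\kappa n+o(n)$ components. So each graph on $[n]$ arises at most $\exp(\kappa h(a)n+o(n))$ times. For unimodular trees, $\E_\mu[(\frac12\deg(o)-1)\one_{\{G\text{ finite}\}}]=-\kappa$, and hence $\beta=d/2-1+\kappa$. The set of graphs obtained therefore satisfies \eqref{size} with $m'$ edges and $\gamma=\beta h(a)$. Thus $\I\le\beta h(a)$, and the reverse inequality is \eqref{main-ent}. This proves (a).

If $\beta=0$, the same construction with $a=(\frac12,\frac12)$ gives $\I=0$ and $|\Cmax|\le\zeta n/2+o(n)$.

Finally, suppose that the survival event contains an invariant event $\mathcal E$ with $0<\mu(\mathcal E)<\zeta$. Approximating $\mathcal E$ locally splits each graph in $\mathcal F_n$ into two parts with $o(n)$ boundary vertices. The degrees are uniformly integrable because $2m/n\to d$. So only $j=o(n)$ edges join the parts. Restrict to the most frequent value of $j$, and delete these edges. Each resulting graph arises at most $\binom{n^2}{j}\le\exp(j\log n+o(n))$ times. Hence \eqref{size} holds with $m-j$ edges and $\gamma=0$. These graphs converge to $\mu$, while $|\Cmax|/n\le\max\{\mu(\mathcal E),\zeta-\mu(\mathcal E)\}+o(1)$.
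\end{proof}

\begin{remark}[Sharpness in the presence of cycles]
For $d\ge3$, consider the graphs in which every $1$-ball consists of two copies of $K_d$ sharing the root. They are the line graphs of triangle-free $d$-regular graphs on $N=2n/d$ vertices, and the two uniform laws correspond. By the enumeration and connectivity of regular graphs \cite{Bol}, having $k$ components with prescribed even sizes $a_iN+O(1)$ has probability $\exp(-(d/2-1)h(a)N+o(N))$. Lemma~\ref{lem:beta}(b) gives $\beta=1-2/d$. So the conditioned line graph again has $\I=\beta h(a)$.
\end{remark}

\begin{remark}[The theorem fails with one or two ends]\label{rem:ends}
Take $m$ disjoint $m\times m$ tori, and relabel the $n=m^3$ vertices uniformly. The limit is $\mathbb Z^2$, which is ergodic and has one end, but there is no giant. There are $n!e^{-o(n)}$ distinct relabellings. On the other hand, only $n!e^{O(n^{2/3})}$ graphs on $[n]$ have the $2$-balls of $\mathbb Z^2$, by the enumeration of Benjamini and Ellis \cite{BE}. Hence $\I=0$. The same argument for $m$ cycles of length $m$, using the number of integer partitions, gives an example with two ends.
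\end{remark}

\section{Discussion and open problems}\label{sec:disc}
\paragraph{Relation to earlier work on the giant.}
The criterion of \cite{H} is necessary and sufficient, and our contribution is to establish it from a local description of the law. Laws of large numbers are known for given degrees \cite{MR,BR} and for inhomogeneous random graphs \cite{BJR}; see \cite{Ma} for recent work on multipartite graphs with given degrees. Large deviations of component sizes in the classical models are studied in \cite{OC,BBDW,AKLP}. These works use the explicit construction of the model. Alimohammadi, Borgs and Saberi \cite{ABS} allow general limits, for Bernoulli percolation on hosts that are assumed to be large-set expanders.

\paragraph{Origins of the method.}
Rematching half-edges of equal type is the basis of the configuration model of Bordenave and Caputo \cite{BC}, which treats tree-like neighbourhoods. On regular trees, Proposition~\ref{prop:count} corresponds to the first-moment argument behind the edge--vertex entropy inequality \cite{Bow,BSz,BBS}. Switchings were applied to the giant for given degrees in \cite{JPRR}. The uncrossing argument in Appendix~\ref{app} follows Dicks and Dunwoody \cite{DD}, and tree-like decompositions of unimodular graphs appear in \cite{Ti}. The step taken here is to switch along nested cuts. This avoids any enumeration of graphs with prescribed neighbourhoods, and so allows arbitrary short cycles.

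\paragraph{One-ended limits.}
Our results say nothing about one-ended limits, so they do not replace the arguments for spatial models such as those in \cite{JKM}. By Remark~\ref{rem:ends}, some hypothesis is needed there. Which one-ended limits force \eqref{LLN} when $\I=0$? This is close to the problem of Benjamini and Ellis \cite{BE} of deciding which constant $r$-balls force a giant in a uniform unlabelled graph. We do not settle either question.

\paragraph{Typical distances.}
Corollary~\ref{cor:sw} gives only an upper bound of order $\log n$. For laws that are exactly $r$-local, it is natural to ask when typical distances divided by $\log n$ converge to a constant determined by $\mu$.

\appendix
\section{Further ingredients on cuts}\label{app}
We prove Proposition~\ref{prop:euler} and Lemma~\ref{lem:beta}. Finite graphs contribute nothing to either statement. So we fix a bounded invariant $\psi\ge0$ that vanishes on finite graphs, and abbreviate $\dens(\cX)=\dens(\cX;\psi)$. We use the labels to orient edges and to select a side of each cut.

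\subsection{A dimension count}
For an equivariant closed subspace $W\subseteq\ell^2(\cX)$ with orthogonal projection $P_W$, define
\[
\dim W=\dens\big(\cX;\,x\mapsto\psi\|P_W\delta_x\|^2\big).
\]
This is the von Neumann dimension; compare \cite[Section 5]{AL}. It is additive over orthogonal sums and continuous under increasing unions. For a bounded equivariant operator $T\colon W\to\ell^2(\mathcal Y)$,
\begin{equation}\label{rank}
\dim W=\dim\ker T+\dim\overline{\operatorname{im}T}.
\end{equation}
To see this, let $T_0$ be the partial isometry in the polar decomposition of $TP_W$, and send mass $|\langle T_0\delta_x,\delta_y\rangle|^2$ from $x$ to $y$.

Write $V$ for the family of vertices. On an infinite connected graph, $g\mapsto\nabla(g/\deg)$ is bounded and injective on $\ell^2(V)$. Hence
\begin{equation}\label{dimcut}
\dim\Star=\dens(V),\qquad \dim\Cut=\dens(V)+\E_\mu[b\psi].
\end{equation}

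\begin{lemma}[Dimension of a cut system]\label{lem:dim}
For a cut system $\cN$, let $\Cut_{\cN}$ be the closed span of $\Star$ and the $\nabla\one_A$ with $A\in\cN$. Then
\[
\dim\Cut_{\cN}=\dens(V)+\dens(\cN)-\dens(\cP).
\]
\end{lemma}

\begin{proof}
The operator $T(g,a)=\nabla(g/\deg)-\sum_Aa_A\nabla\one_A$ is bounded on $\ell^2(V)\oplus\ell^2(\cN)$, and its image is dense in $\Cut_{\cN}$. By \eqref{rank}, it suffices to show that $\dim\ker T=\dens(\cP)$.

For $(g,a)\in\ker T$, define on $\widehat G$ the function
\[
F=g(o)/\deg(o)+\sum_Aa_A\big(\one_{\widehat A}-\one_{\widehat A}(o)\big).
\]
The sum is finite at each vertex. The function $F$ is constant on pieces, equals $g/\deg$ on $V$, and jumps by $a_A$ across the links of $A$. In particular, it does not depend on the root.

A new vertex $w$ on the edge $xy$ satisfies $|F(w)|\le|g(x)|+\sum_{A\colon xy\in\partial A}|a_A|$. Since $\cN$ is bounded, $\|F\|_2\le C\|(g,a)\|_2$. So $F$ vanishes on infinite pieces, and its values on finite pieces define a bounded injection $\ker T\to\ell^2(\cP)$. The indicator of any finite piece arises from an element of $\ker T$, so the image is dense. Now apply \eqref{rank} again.
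\end{proof}

\subsection{Nested cuts span all cuts}
The \emph{size} of a cut is $|\partial A|$. Let $\mathcal V_k$ be the linear span of the constants and the $\one_A$ with $|\partial A|\le k$. Call a cut of size $k$ \emph{thin} when $\one_A\notin\mathcal V_{k-1}$. A \emph{bond} is a cut with both sides connected. Thin cuts are bonds, since the components of a disconnected side are cuts of smaller size. We use three standard facts; see also \cite{DD,TW}.

\begin{enumerate}
\item[(F1)] \emph{An edge $e$ lies in finitely many bonds of size at most $k$.} This is clear for a bridge. Otherwise such a bond contains a second edge of a fixed cycle through $e$. Delete that edge and use induction on $k$.

\item[(F2)] \emph{If a connected subgraph contains $\partial A$, then every bond with no edge in that subgraph is nested with $A$.} One side of the bond avoids the subgraph. This side is connected, so it lies in $A$ or in $A^c$.

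\item[(F3)] \emph{If $A$ and $B$ cross, and a cut $X$ is nested with both, then $X$ is nested with all four corners.} Some side of $X$ lies in a side of $A$, and some side of $X$ lies in a side of $B$. These are the same side of $X$, as otherwise a corner would be empty. So this side lies within one corner.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:euler}]
By (F1) and (F2), each cut crosses only finitely many thin cuts of size at most $k$. Starting from $\cN_0=\varnothing$, extend $\cN_{k-1}$ to a maximal nested family $\cN_k$ of thin cuts of size at most $k$. This can be done equivariantly. In successive rounds, give all remaining candidates fresh independent priorities, generated from the labels, and add those that beat every candidate they cross. Each candidate is a.s.\ added or excluded after finitely many rounds.

We claim that $\cN_k$ and the constants span $\mathcal V_k$, and use induction on $k$. Suppose not. Among the cuts of size at most $k$ outside the span, choose $A$ crossing the fewest members of $\cN_k$. By induction, $A$ is thin and has size $k$. By maximality, it crosses some $B\in\cN_k$, of size $j$ say.

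Since $B$ is thin, one of $A\cap B$ and $A^c\cap B$ has size at least $j$. The sizes of opposite corners sum to at most $j+k$. So some corner inside $B^c$ has size at most $k$, and by symmetry so does some corner inside $B$. By (F3), these two corners cross fewer members of $\cN_k$ than $A$ does. They therefore lie in the span. Together with $\one_B$ and the constants they span $\one_A$, a contradiction.

Let $\cN_{K,K'}$ consist of the cuts in $\bigcup_k\cN_k$ that obey the $(K,K')$ bound. This is a cut system. Letting $K'\to\infty$ and then $K\to\infty$, we get $\dim\Cut_{\cN_{K,K'}}\to\dim\Cut$. Also $\Cut_{\cN}\subseteq\Cut$ for every cut system. Lemma~\ref{lem:dim} and \eqref{dimcut} complete the proof.
\end{proof}

\subsection{Positivity and value of $\beta$}
\begin{proof}[Proof of Lemma \ref{lem:beta}]
If $G$ is infinite with at most two ends, then $\Cut\ominus\Star$ has linear dimension at most one. So $\sum_vb(G,v)\le1$. Letting every vertex send mass $b(G,v)$ to each $v$ shows that $b=0$ a.s.\ on this event.

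Conversely, suppose that with positive probability $\mathcal E$ holds and $G$ has infinitely many ends. Take $\psi=\one_{\mathcal E}\one_{\{G\text{ infinite}\}}$. Call $v$ a \emph{centre} when $G-B_k(v)$ has at least three infinite components, $|B_{3k+3}(v)|\le K'$, and $v$ has the smallest label in $B_{2k+2}(v)$. For suitable $k,K'$, the centres have positive density.

Let $\cN$ consist of the infinite components of $G-B_k(v)$, over all centres $v$. These are edge-disjoint bonds. Those with the same centre are disjoint sets. Those with different centres are nested by (F2), because the balls $B_{k+1}(v)$ are disjoint. So $\cN$ is a $(2k+2,K')$-bounded cut system of positive density.

Both sides of each of these cuts are infinite, so every finite piece has at least two ports. The piece containing a centre has at least three. Let each finite piece spread unit mass equally over the cuts at its ports. Each cut receives at most $\frac13+\frac12$. By Proposition~\ref{prop:euler},
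\[
\E_\mu[b\one_{\mathcal E}]\ge\dens(\cN)-\dens(\cP)\ge\tfrac16\dens(\cN)>0.
\]
This proves (a).

If all blocks are finite, then $\Cut$ is the orthogonal sum of the cut spaces of the blocks $B$, which have linear dimensions $|V(B)|-1$. Part (b) follows from \eqref{dimcut} with $\psi=\one_{\{G\text{ infinite}\}}$.
\end{proof}

\end{document}
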